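\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Gh}{\widehat{\mathbb{G}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\Lh}{\widehat{L}}
\newcommand{\Gah}{\widehat{\Gamma}}
\newcommand{\pih}{\hat{\pi}}
\newcommand{\cst}{\circledast}
\newcommand{\ten}{\otimes}
\newcommand{\oten}{\,\overline{\otimes}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
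\newcommand{\cspan}{\overline{\operatorname{span}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\Mcb}{M^r_{cb}}

\begin{document}

\title{Quantum group duality through triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crann and Neufang proved that a mixture of the two dual products on the trace class of a locally compact quantum group $\G$ is associative on the operators of trace zero, and that the resulting Banach algebra has a bounded approximate identity exactly when $\G$ and $\Gh$ are co-amenable. We give a simpler proof of both theorems, in full generality, by identifying the mixed product with multiplication of upper triangular $2\times2$ matrices. We then show that their description of the completely bounded module maps for this product fails for every non-trivial $\G$, and we correct it under the same hypotheses by adding a space of $1$-cocycles.
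\end{abstract}

\maketitle

\section{Introduction}

The trace class $\T=\T(L^2(\G))$ of a locally compact quantum group $\G$ carries a product $\star$ lifting that of $L^1(\G)$ and a product $\bullet$ lifting that of $L^1(\Gh)$. The first was introduced for groups in \cite{N} and has been used to study multipliers \cite{HNR}. The relations between the two were found by Kalantar and Neufang \cite{KN}.

Recently, Crann and Neufang \cite{CN} combined these products into
\[
\rho\cst^{\pm}\tau=\tfrac12(\rho\star\tau\pm\tau\bullet\rho),\qquad \rho,\tau\in\T,
\]
writing $\cst$ for $\cst^-$. They proved that each of $\cst^{\pm}$ makes $\T_0=\ker(\tr)$ a completely contractive Banach algebra \cite[Theorem 4.1]{CN}, and that $(\T_0,\cst)$ has a bounded approximate identity if and only if $\G$ and $\Gh$ are co-amenable \cite[Theorem 4.11]{CN}. Their proof of associativity expands the triple products. Their approximate identity is built from vectors in the positive cones of two standard forms, with the help of an identity between fundamental unitaries and an asymptotic commutation relation between $\star$ and $\bullet$ \cite[Proposition 3.4, Lemma 4.9, Corollary 4.10]{CN}. For the converse they appeal to a theorem of Lau \cite{L}.

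We derive both theorems from one observation. If $\pi$ and $\pih$ denote restriction to $L^\infty(\G)$ and $L^\infty(\Gh)$, then
\[
\T_0\ni\rho\longmapsto
\begin{pmatrix}\pm\frac12\pih(\rho)&\rho\\[2pt] 0&\frac12\pi(\rho)\end{pmatrix}
\in\begin{pmatrix}L^1(\Gh)^{\op}&\T\\[2pt] 0&L^1(\G)\end{pmatrix}
\]
turns $\cst^\pm$ into matrix multiplication. Associativity is then automatic (Theorem \ref{t:assoc}). An approximate identity is obtained by lifting approximate identities from the two diagonal entries, and \emph{any} bounded lifts will do (Theorem \ref{t:bai}). None of the auxiliary results just listed is needed, and no result of \cite{CN} is assumed. The bimodule structure on $\T$ is due to \cite{KN}, and the multiplicativity of the diagonal entries was noted in \cite[Remark 4.3]{CN}. What we add is the matrix realization and the arguments based on it.

A third result, \cite[Theorem 5.2]{CN}, states that if $\G$ and $\Gh$ are co-amenable, then the completely bounded left $\cst$-module maps on $\T$ are those induced by multipliers of $L^1(\G)$, up to one additional dimension when $\G$ is compact. This cannot be proved as stated: it fails for every non-trivial $\G$ (Proposition \ref{p:counter}), as one can check by hand for $\mathbb{Z}_2$. Theorem \ref{t:mult} gives the correct description.

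Section 2 fixes notation and lists the standard facts we use. Section 3 describes $\T$ as a bimodule, section 4 contains the two main proofs, and section 5 treats module maps.

\section{Preliminaries}

\subsection{Banach Algebras}

If $A$ and $B$ are Banach algebras and $X$ is a Banach $(A,B)$-bimodule, then the matrices $\left(\begin{smallmatrix}a&x\\0&b\end{smallmatrix}\right)$ with $a\in A$, $x\in X$, $b\in B$ form an associative algebra, called a \emph{triangular Banach algebra} (see, e.g., \cite{FM}).

If $(u_i)$ is a bounded right and $(v_j)$ a bounded left approximate identity, then $(u_i+v_j-u_iv_j)$ is a bounded two-sided one \cite{D}. The same expression gives the following variant of the classical extension principle for approximate identities (cf.\ \cite{DW}).

\begin{lem}\label{l:ext}
Let $q:A\to B$ be a bounded surjective homomorphism of Banach algebras. Suppose that $B$ has a bounded right approximate identity, and that $A$ contains a bounded net $(w_i)$ with $bw_i\to b$ for all $b\in\ker q$. Then $A$ has a bounded right approximate identity.
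\end{lem}

\begin{proof}
By the open mapping theorem, the approximate identity of $B$ lifts to a bounded net $(v_j)$ in $A$, and $\dist(a-av_j,\ker q)\to0$ for all $a\in A$. The elements $u_{ij}=v_j+w_i-v_jw_i$ are uniformly bounded and satisfy $a-au_{ij}=(a-av_j)-(a-av_j)w_i$. Hence
\[
\limsup_i\|a-au_{ij}\|\le\big(1+\sup_i\|w_i\|\big)\dist(a-av_j,\ker q).
\]
Given finitely many $a$ and $\varepsilon>0$, choose first $j$ and then $i$.
\end{proof}

\subsection{Locally Compact Quantum Groups}

We follow \cite{KV}. Throughout, $\G$ is a locally compact quantum group with co-multiplication $\Gamma$, and
\[
M=L^\infty(\G)\subseteq\B=\B(L^2(\G)),\qquad L=L^1(\G)=M_*,\qquad L_0=\{f\in L: f(1)=0\}.
\]
The product of $L$ is $f\star g=(f\ten g)\Gamma$, and $L$ acts on $M$ from the left by $f\star x=(\id\ten f)\Gamma(x)$. The functional $f\mapsto f(1)$ is a character of $L$, so $L_0$ is a closed ideal. The corresponding objects for $\Gh$ carry a hat, and its convolution is written $\bullet$. We call $\G$ \emph{co-amenable} if $L$ has a bounded approximate identity.

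We use the following facts. Since the dual of $\Gh$ is $\G$, they also hold with $\G$ and $\Gh$ interchanged.

\begin{enumerate}
\item[(Q1)] There are unitaries $W\in M\oten\Mh$ and $V\in\Mh'\oten M$ with $\Gamma(x)=W^*(1\ten x)W=V(x\ten1)V^*$ for $x\in M$. The slices $(\id\ten f)V$, $f\in L$, are weak* dense in $\Mh'$, and $\widehat W=\sigma W^*\sigma$, where $\sigma$ is the flip \cite{KV}.
\item[(Q2)] The products $x\hat x$, with $x\in M$ and $\hat x\in\Mh$, span a weak* dense subspace of $\B$ \cite[Proposition 2.5]{VV}. Also, $M\cap\Mh=M'\cap\Mh=\C1$ \cite[Proposition 3.4]{VD}.
\item[(Q3)] The pre-adjoint of the unitary antipode is an isometric anti-automorphism of $L$ preserving $L_0$ \cite{KV}. Thus, for each of $L$ and $L_0$, a one-sided bounded approximate identity yields a two-sided one.
\item[(Q4)] If $\G$ is co-amenable, there are unit vectors $\xi_j$ with $\|W(\xi_j\ten\zeta)-\xi_j\ten\zeta\|\to0$ for all $\zeta\in L^2(\G)$ \cite[Theorem 3.1]{BT}.
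\end{enumerate}

\section{The Trace Class as a Bimodule}

We regard $\T$ as the predual of $\B$, so that $\tr(\rho)=\rho(1)$. The restriction maps $\pi:\T\to L$ and $\pih:\T\to\Lh$ are complete quotient maps. They preserve the value at $1$, so their kernels lie in $\T_0$, and they map $\T_0$ onto $L_0$ and $\Lh_0$.

For $T\in\B$ put
\[
\Gamma^r(T)=V(T\ten1)V^*\in\B\oten M,\qquad \Gah^r(T)=\widehat V(T\ten1)\widehat V^*\in\B\oten\Mh.
\]
For $\rho\in\T$, $f\in L$ and $\hat f\in\Lh$, let $\rho\star f=(\rho\ten f)\Gamma^r$ and $\rho\bullet\hat f=(\rho\ten\hat f)\Gah^r$. The dual products on $\T$ are then
\[
\rho\star\tau=\rho\star\pi(\tau),\qquad\rho\bullet\tau=\rho\bullet\pih(\tau),\qquad\rho,\tau\in\T.
\]
Since $V$ commutes with $\Mh\ten1$ and $\widehat V$ commutes with $M\ten1$, we have
\begin{equation}\label{e:legs}
\la\rho\star f,x\hat x\ra=\la\rho,(f\star x)\,\hat x\ra,\qquad
\la\rho\bullet\hat f,x\hat x\ra=\la\rho,x\,(\hat f\bullet\hat x)\ra
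\end{equation}
for $x\in M$ and $\hat x\in\Mh$. The next two statements are essentially contained in \cite[\S3]{KN}. We include their short proofs.

\begin{prop}\label{p:bimodule}
The actions $\rho\cdot f=\rho\star f$ and $\hat f\cdot\rho=\rho\bullet\hat f$ make $\T$ a Banach $(\Lh^{\op},L)$-bimodule, and
\begin{equation}\label{e:pi}
\begin{aligned}
\pi(\rho\star f)&=\pi(\rho)\star f,&\qquad \pi(\rho\bullet\hat f)&=\hat f(1)\,\pi(\rho),\\
\pih(\rho\bullet\hat f)&=\pih(\rho)\bullet\hat f,& \pih(\rho\star f)&=f(1)\,\pih(\rho).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
By (Q2), an element of $\T$ is determined by its values on the products $x\hat x$. In \eqref{e:legs}, $L$ acts on the factor $x$ alone and $\Lh$ on the factor $\hat x$ alone. So both are right module actions on $\T$, and they commute. For \eqref{e:pi}, set $\hat x=1$ or $x=1$.
\end{proof}

\begin{lem}\label{l:kernel}
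We have $\ker\pih=\cspan(\T\star L_0)$ and $\ker\pi=\cspan(\T\bullet\Lh_0)$. In particular, if $(e_i)$ is a bounded approximate identity of $L_0$, then $\rho\star e_i\to\rho$ for all $\rho\in\ker\pih$, and dually.
\end{lem}

\begin{proof}
By \eqref{e:pi}, $\T\star L_0\subseteq\ker\pih$. Suppose $T\in\B$ annihilates $\T\star L_0$. Then $(\id\ten f)\Gamma^r(T)=0$ for all $f\in L_0$, so $\Gamma^r(T)=S\ten1$ for some $S\in\B$. Slicing $V(T\ten1)=(S\ten1)V$ and using (Q1) gives $yT=Sy$ for all $y\in\Mh'$. Hence $S=T\in\Mh$, and $T$ annihilates $\ker\pih$. The Hahn--Banach theorem gives the first equality, and the second is its dual.
\end{proof}

\section{Mixed Products as Matrix Multiplication}

Fix a sign and put $p=\frac12\pi$ and $q=\pm\frac12\pih$. In the bimodule notation of Proposition \ref{p:bimodule},
\begin{equation}\label{e:corner}
\rho\cst^\pm\tau=q(\rho)\cdot\tau+\rho\cdot p(\tau),\qquad\rho,\tau\in\T.
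\end{equation}

\begin{thm}\label{t:assoc}
For every locally compact quantum group $\G$, the bilinear map $\cst^\pm$ makes $\T_0$ an associative, completely contractive Banach algebra. The map
\[
\iota:\T_0\to\begin{pmatrix}\Lh^{\op}&\T\\0&L\end{pmatrix},\qquad
\iota(\rho)=\begin{pmatrix}q(\rho)&\rho\\0&p(\rho)\end{pmatrix},
\]
is an injective homomorphism.
\end{thm}

\begin{proof}
Let $\rho,\tau\in\T_0$. By \eqref{e:pi}, $p$ annihilates the first term in \eqref{e:corner} and $q$ annihilates the second, and
\[
p(\rho\cst^\pm\tau)=p(\rho)\star p(\tau),\qquad q(\rho\cst^\pm\tau)=q(\tau)\bullet q(\rho).
\]
Evaluating at $1$ shows that $\rho\cst^\pm\tau\in\T_0$. These two identities and \eqref{e:corner} are the three entries of the equation $\iota(\rho\cst^\pm\tau)=\iota(\rho)\iota(\tau)$. As $\iota$ is injective, $\cst^\pm$ is associative on $\T_0$.

Finally, $\cst^\pm$ is the pre-adjoint of $\frac12(\Gamma^r\pm\Sigma\Gah^r)$, where $\Sigma$ is the flip of $\B\oten\B$. This is an average of two complete contractions.
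\end{proof}

\subsection{Approximate Identities}

By Theorem \ref{t:assoc}, $p:\T_0\to L_0$ and $q:\T_0\to\Lh_0^{\op}$ are surjective homomorphisms, and this reduces the problem to the two augmentation ideals. The equivalence (2)$\Leftrightarrow$(3) below is known, as it follows from \cite[Theorem 4.10]{L} and \cite[Theorem 3.2]{BT}. We prove it directly, so that the argument depends only on (Q1)--(Q4).

\begin{thm}\label{t:bai}
For a locally compact quantum group $\G$ and either sign, the following are equivalent:
\begin{enumerate}
\item $(\T_0,\cst^\pm)$ has a bounded approximate identity;
\item $L_0$ and $\Lh_0$ have bounded approximate identities;
\item $\G$ and $\Gh$ are co-amenable.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2): Apply $p$ and $q$.

(2)$\Rightarrow$(1): Lift a bounded approximate identity $(e_i)$ of $L_0$ through $p$ to a bounded net $(w_i)$ in $\T_0$. For $\rho\in\ker q$, formula \eqref{e:corner} and Lemma \ref{l:kernel} give
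\[
\rho\cst^\pm w_i=\rho\star e_i\to\rho.
\]
Lemma \ref{l:ext}, applied to $q:\T_0\to\Lh_0^{\op}$, provides a bounded right approximate identity. Interchanging $\G$ and $\Gh$ replaces $\rho\cst^\pm\tau$ by $\pm\,\tau\cst^\pm\rho$. So there is also a bounded left approximate identity, and therefore a two-sided one.

(2)$\Rightarrow$(3): Apply Lemma \ref{l:ext} to the characters $f\mapsto f(1)$ of $L$ and of $\Lh$, and use (Q3).

(3)$\Rightarrow$(2): By (Q4) for $\Gh$ and the relation $\widehat W=\sigma W^*\sigma$, there are unit vectors $\xi_j$ with $\|W(\zeta\ten\xi_j)-\zeta\ten\xi_j\|\to0$ for all $\zeta$. Let $h_j\in L$ be the vector state of $\xi_j$. For a vector functional $f=\om_\zeta|_M$ we have
\[
\la f\star h_j,x\ra=\om_{W(\zeta\ten\xi_j)}(1\ten x),\qquad x\in M,
\]
so $\|f\star h_j-f(1)h_j\|\to0$. By linearity and density this holds for all $f\in L$. Hence, if $(g_i)$ is a bounded approximate identity of $L$, then $(g_i-g_i(1)h_j)$ is a bounded right approximate identity of $L_0$. Now use (Q3), and argue dually for $\Lh_0$.
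\end{proof}

\section{Multipliers and Module Maps}

In this section $\cst=\cst^-$. Let ${}_\cst\CB(\T)$ be the space of completely bounded maps $\theta:\T\to\T$ such that
\begin{equation}\label{e:module}
\theta(\rho\cst\om)=\rho\cst\theta(\om),\qquad\rho\in\T_0,\ \om\in\T,
\end{equation}
and define the space $\CB(\T)_\cst$ of right module maps symmetrically. There are two natural sources of such maps.

\emph{Multipliers.} We identify $\Mcb(L)$ with the space of completely bounded maps $m:L\to L$ satisfying $m(f\star g)=f\star m(g)$. By \cite[Proposition 4.3, Theorem 4.5]{JNR}, $m^*$ extends to a normal completely bounded $\Mh$-bimodule map on $\B$, and the extension procedure is completely isometric. Let $\Theta(m)$ be the pre-adjoint of the extension, so that $\Theta(m)^*(x\hat x)=m^*(x)\hat x$. By \eqref{e:legs},
\[
\pi\Theta(m)=m\pi,\qquad\Theta(m)(\rho\star f)=\rho\star m(f),\qquad\Theta(m)(\rho\bullet\hat f)=\Theta(m)(\rho)\bullet\hat f.
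\]
Thus $\Theta(m)\in{}_\cst\CB(\T)$, as observed in \cite[Proposition 5.1]{CN}.

\emph{Cocycles.} Call a completely bounded map $d:\Lh\to\ker\pi$ a \emph{cocycle} if
\begin{equation}\label{e:cocycle}
d(\hat g\bullet\hat f)=d(\hat g)\bullet\hat f+\hat g(1)\,d(\hat f),\qquad\hat f,\hat g\in\Lh.
\end{equation}
For example, each $c\in\T$ gives a cocycle $d_c(\hat f)=c\bullet\hat f-\hat f(1)c$. Let $Z(\Gh)$ be the space of all maps $d\pih$ with $d$ a cocycle.

If $d:\Lh\to\ker\pi$ is any linear map, and $\hat f=\pih(\rho)$, $\hat g=\pih(\om)$, then \eqref{e:pi} gives
\begin{equation}\label{e:translate}
2\,d\pih(\rho\cst\om)=\hat g(1)\,d(\hat f)-d(\hat g\bullet\hat f),\qquad
2\,\rho\cst d\pih(\om)=-d(\hat g)\bullet\hat f.
\end{equation}
Therefore $Z(\Gh)\subseteq{}_\cst\CB(\T)$. In fact its elements satisfy \eqref{e:module} for all $\rho\in\T$. Since $\pi d=0$ while $\pi\Theta(m)=m\pi$, the space $Z(\Gh)$ meets $\Theta(\Mcb(L))$ only in $0$.

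According to \cite[Theorem 5.2]{CN}, the codimension of $\Theta(\Mcb(L))$ in ${}_\cst\CB(\T)$ is at most one when $\G$ and $\Gh$ are co-amenable. The cocycles rule this out.

\begin{prop}\label{p:counter}
If $M\neq\C1$, then $\dim Z(\Gh)\ge2$. Consequently $\Theta(\Mcb(L))$ has codimension at least two in ${}_\cst\CB(\T)$.
\end{prop}

\begin{proof}
The dual $\Gh$ is also non-trivial, so $M\ne\B$ by (Q2), and $\ker\pi\neq0$. By Lemma \ref{l:kernel} and \eqref{e:legs}, there are $\hat f\in\Lh_0$ and $\hat x\in\Mh$ with $\hat y:=\hat f\bullet\hat x\ne0$. Since $\la d_c(\hat f),x\hat x\ra=\la c,x\hat y\ra$ for all $c\in\T$ and $x\in M$, it suffices to show that $\dim(M\hat y)\ge2$. If not, $M$ acts by scalars on the range of $\hat y$. The range projection of $\hat y$ then lies in $M'\cap\Mh=\C1$, so it equals $1$, and $M=\C1$.
\end{proof}

\begin{example}
For the group $\mathbb{Z}_2$ we have $\T=M_2(\C)$. With $s=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
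\[
\rho\star\om=\om_{11}\rho+\om_{22}\,s\rho s,\qquad
\om\bullet\rho=\begin{pmatrix}\tr(\rho)\,\om_{11}&\tr(\rho s)\,\om_{12}\\ \tr(\rho s)\,\om_{21}&\tr(\rho)\,\om_{22}\end{pmatrix}.
\]
Put $\chi(\om)=\tr(\om s)-\tr(\om)$. Then $\chi(\rho\cst\om)=-\frac12\tr(\rho s)\chi(\om)$ and $\rho\cst e_{12}=-\frac12\tr(\rho s)e_{12}$, so $\theta(\om)=\chi(\om)e_{12}$ is a module map. The space given in \cite[Theorem 5.2(2)]{CN} is spanned by the maps sending $\om$ to $\om$, $s\om s$ and $\tr(\om)(1+s)$. These all commute with transposition, and $\theta$ does not.
\end{example}

\begin{remark}
The proof in \cite{CN} uses a state $\tilde m$ on $\B$ such that $\tilde m\big((\rho\ten\id)\Gamma^r(T)\big)=\rho(1)\tilde m(T)$ for all $\rho\in\T$ and $T\in\B$. For $T\in\Mh$ the left side equals $\rho(T)$, so such a state exists only when $\Mh=\C1$.
\end{remark}

Once the cocycles are included the description is complete, and the compact case needs no separate treatment.

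\begin{thm}\label{t:mult}
If $\G$ and $\Gh$ are co-amenable, then
\[
{}_\cst\CB(\T)=\Theta(\Mcb(L))\oplus Z(\Gh),\qquad
\CB(\T)_\cst=\widehat\Theta(\Mcb(\Lh))\oplus Z(\G),
\]
where $\widehat\Theta$ and $Z(\G)$ are defined by interchanging $\G$ and $\Gh$.
\end{thm}

\begin{proof}
By symmetry it suffices to decompose a given $\theta\in{}_\cst\CB(\T)$. Theorem \ref{t:bai} provides bounded approximate identities $(u_k)$, $(e_i)$ and $(\hat e_j)$ of $\T_0$, $L_0$ and $\Lh_0$. By \eqref{e:module} and \eqref{e:pi}, for $\rho\in\T_0$ and $\om\in\T$,
\begin{equation}\label{e:limit}
\theta(\rho)=\lim_k\rho\cst\theta(u_k),\qquad\pi(\rho\cst\om)=\tfrac12\pi(\rho)\star\pi(\om).
\end{equation}

\emph{The multiplier.} By \eqref{e:limit}, $\theta$ preserves $\ker\pi$ and $\T_0$. Hence $\pi\theta=m\pi$ for a completely bounded map $m:L\to L$ with $m(L_0)\subseteq L_0$. Applying $\pi$ to \eqref{e:module} gives $m(f\star g)=f\star m(g)$ for $f\in L_0$ and $g\in L$.

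For arbitrary $f,g\in L$, put $h=m(f\star g)-f\star m(g)$. The functional $g\mapsto m(g)(1)$ vanishes on $L_0$, so it is a multiple of $g\mapsto g(1)$, and therefore $h\in L_0$. Since $e_i$ and $e_i\star f$ lie in $L_0$, we have $e_i\star h=0$ for all $i$. Thus $h=0$ and $m\in\Mcb(L)$. Subtracting $\Theta(m)$ from $\theta$, we may assume that $\pi\theta=0$.

\emph{The cocycle.} If $\rho\in\ker\pih$, both terms of $\rho\cst\theta(u_k)$ now vanish, so $\theta(\rho)=0$ by \eqref{e:limit}. Hence $\theta=d\pih$ for a completely bounded map $d:\Lh\to\ker\pi$. By \eqref{e:translate}, $d$ satisfies \eqref{e:cocycle} whenever $\hat f\in\Lh_0$.

For arbitrary $\hat f,\hat g\in\Lh$, let $\delta\in\ker\pi$ be the difference of the two sides of \eqref{e:cocycle}. As $\hat e_j$ and $\hat f\bullet\hat e_j$ lie in $\Lh_0$, we can expand $d(\hat g\bullet\hat f\bullet\hat e_j)$ in two ways:
\[
d(\hat g\bullet\hat f)\bullet\hat e_j+\hat g(1)\hat f(1)\,d(\hat e_j)
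=d(\hat g)\bullet\hat f\bullet\hat e_j+\hat g(1)\big(d(\hat f)\bullet\hat e_j+\hat f(1)\,d(\hat e_j)\big).
\]
This says that $\delta\bullet\hat e_j=0$ for all $j$. By Lemma \ref{l:kernel}, $\delta=0$, so $\theta\in Z(\Gh)$.
\end{proof}

The map $\theta\mapsto m$ is a complete contraction with kernel $Z(\Gh)$ and completely isometric right inverse $\Theta$. So the product $\cst$ does recover both multiplier spaces completely isometrically, but as quotients:
\[
\Mcb(L^1(\G))\cong{}_\cst\CB(\T)/Z(\Gh),\qquad\Mcb(L^1(\Gh))\cong\CB(\T)_\cst/Z(\G).
\]

\section{Outlook}

Two questions are left open here.
\begin{enumerate}
\item Does Theorem \ref{t:mult} hold without co-amenability? Both summands are defined, and consist of module maps, for every $\G$.
\item For which $\G$ is every cocycle of the form $d_c$ with $c\in\T$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BT} E. B\'edos and L. Tuset, \emph{Amenability and co-amenability for locally compact quantum groups}, Internat. J. Math. \textbf{14} (2003), 865--884.

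\bibitem{CN} J. Crann and M. Neufang, \emph{A Banach algebra encoding quantum group duality}, arXiv:2602.19589 (February 2026).

\bibitem{D} P. G. Dixon, \emph{Approximate identities in normed algebras}, Proc. London Math. Soc. (3) \textbf{26} (1973), 485--496.

\bibitem{DW} R. S. Doran and J. Wichmann, \emph{Approximate identities and factorization in Banach modules}, Lecture Notes in Math. 768, Springer, 1979.

\bibitem{FM} B. E. Forrest and L. W. Marcoux, \emph{Derivations of triangular Banach algebras}, Indiana Univ. Math. J. \textbf{45} (1996), 441--462.

\bibitem{HNR} Z. Hu, M. Neufang and Z.-J. Ruan, \emph{Completely bounded multipliers over locally compact quantum groups}, Proc. London Math. Soc. (3) \textbf{103} (2011), 1--39.

\bibitem{JNR} M. Junge, M. Neufang and Z.-J. Ruan, \emph{A representation theorem for locally compact quantum groups}, Internat. J. Math. \textbf{20} (2009), 377--400.

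\bibitem{KN} M. Kalantar and M. Neufang, \emph{Duality, cohomology, and geometry of locally compact quantum groups}, J. Math. Anal. Appl. \textbf{406} (2013), 22--33; arXiv:1110.4933.

\bibitem{KV} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. \textbf{92} (2003), 68--92.

\bibitem{L} A. T.-M. Lau, \emph{Analysis on a class of Banach algebras with applications to harmonic analysis on locally compact groups and semigroups}, Fund. Math. \textbf{118} (1983), 161--175.

\bibitem{N} M. Neufang, \emph{Abstrakte harmonische Analyse und Modulhomomorphismen \"uber von Neumann-Algebren}, Ph.D. thesis, Universit\"at des Saarlandes, 2000.

\bibitem{VV} S. Vaes and A. Van Daele, \emph{The Heisenberg commutation relations, commuting squares and the Haar measure on locally compact quantum groups}, in: Operator algebras and mathematical physics (Constan\c{t}a, 2001), Theta, Bucharest, 2003, 379--400.

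\bibitem{VD} A. Van Daele, \emph{Locally compact quantum groups. A von Neumann algebra approach}, SIGMA \textbf{10} (2014), Paper 082.

\end{thebibliography}

\end{document}
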